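\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\EOL}{\textsc{End-of-Line}}

\begin{document}
\title{Approximating Nash Equilibria of Sparse Games in Optimal Time\\ via a Graded Version of Carath\'eodory's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n\times n$ bimatrix games $(A,B)$ in which each column of $A+B$ has at most $s$ non-zero entries. Barman (2015) computes an $\varepsilon$-Nash equilibrium of such a game in time $n^{O(\log s/\varepsilon^2)}$. By rounding convex combinations to a grid whose mesh varies with the coordinate, we reduce the time to $n^{O(\Phi)}$, where
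\[
\Phi=\frac1\varepsilon+\frac1{\varepsilon^2}\log\left(1+\varepsilon\sqrt{\frac{s}{\log n}}\right).
\]

We then give a matching reduction. For every $s$ from $1$ to $n$, and every $\varepsilon$ between $1/\mathrm{polylog}\,n$ and a small constant, \EOL{} instances with $\Omega(\Phi\log n)$ gates reduce to finding \emph{any} $\varepsilon$-Nash equilibrium of such a game. So if \EOL{} needs time exponential in the number of gates, the optimal exponent is $\Theta(\Phi)$. In particular, a polynomial-time approximation scheme then exists exactly when $s=O(\log n)$, and time $n^{\Omega(1/\varepsilon)}$ is needed even for $s=1$. Under the usual, slightly weaker, exponential time hypothesis for PPAD, the exponent is optimal up to a power of $\log\log n$.
\end{abstract}

\section{Introduction}

The approximate Carath\'eodory theorem, which goes back to Maurey~\cite{Pisier}, replaces a point in a convex hull by a nearby average of a few vertices. Barman~\cite{Barman} used it to cover the convex hull of $n$ bounded $s$-sparse vectors by $n^{O(\log s/\varepsilon^2)}$ balls of radius $\varepsilon$, and he turned this cover into an algorithm for Nash equilibrium.

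An average assigns all its weights from a single grid. In this paper we use a \emph{graded} grid: the coordinates are ranked in groups, and the $t$th group is rounded with a mesh proportional to $t$. For a matrix with $s$-sparse columns this gives an $\ell_\infty$ cover of the convex hull of the \emph{rows}. The cover has $n^{O(\Phi)}$ points, where
\begin{equation}\label{eq:phi}
\Phi=\Phi(n,s,\varepsilon):=\frac1\varepsilon+\frac1{\varepsilon^2}\log\left(1+\varepsilon\sqrt{\frac{s}{\log n}}\right).
\end{equation}

\subsection*{Algorithmic Applications}

\paragraph{Approximate Nash Equilibria.} Call a game $(A,B)$ \emph{$s$-sparse} if no column of $A+B$ has more than $s$ non-zero entries. Theorem~\ref{thm:nash} finds an $\varepsilon$-Nash equilibrium of such a game in deterministic time $n^{O(\Phi)}$. There are three regimes.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\text{sparsity}& s\le\log n&\log n\le s\le \varepsilon^{-2}\log n& s\ge\varepsilon^{-2}\log n\\ \hline
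\text{time}& n^{O(1/\varepsilon)}&2^{O(\sqrt{s\log n}/\varepsilon)}& n^{O(\varepsilon^{-2}\log(1+\varepsilon^2s/\log n))}
\end{array}
\]
Up to a constant in the exponent, this is never worse than the bound of~\cite{Barman}. That bound is a polynomial-time approximation scheme (PTAS) for constant $s$, with exponent $O(1/\varepsilon^2)$. Ours is a PTAS for $s=O(\log n)$, with exponent $O(1/\varepsilon)$.

\paragraph{Optimality.} Theorem~\ref{thm:lower} shows that all three regimes are inherent. For every $s$ and every small $\varepsilon\ge1/\mathrm{polylog}\,n$, it reduces \EOL{} with $\Omega(\Phi\log n)$ gates to the equilibrium problem. The equilibrium is not required to have high welfare, and no PCP hypothesis is used.

The reduction is unconditional, but the resulting time bounds rest on the hardness of \EOL{} (Corollary~\ref{cor:lower}). For smaller $\varepsilon$ we prove less. Down to $\varepsilon=n^{-c}$, for a constant $c>0$, we show optimality of the exponent only for $s\ge\log n$, only up to polylogarithmic factors, and using the PCP conjecture for PPAD (Section~\ref{sect:small}).

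\subsection{Related Work}

\paragraph{Approximate Carath\'eodory Theorems.} Mirrokni et al.~\cite{MLVW} showed that the dimension-free $\ell_p$ bound used in~\cite{Barman} is tight. Reis and Rothvoss~\cite{RR} obtained dimension-dependent refinements from discrepancy theory. Those results bound the number of vectors in one combination, whereas we bound the number of combinations.

\paragraph{Approximate Nash Equilibria.} Lipton, Markakis and Mehta~\cite{LMM} solve general games in time $n^{O(\log n/\varepsilon^2)}$. The method of enumerating a cover for $A+B$, and solving one convex program per point, is that of Alon et al.~\cite{ALSV} and Barman~\cite{Barman}. Only the cover is new in our algorithm. Chen, Deng and Teng~\cite{CDT} proved that sparse games are PPAD-hard at inverse-polynomial accuracy.

\paragraph{Lower Bounds.} Babichenko, Papadimitriou and Rubinstein~\cite{BPR} introduced the exponential time hypothesis (ETH) and the PCP conjecture for PPAD. From the former, Rubinstein~\cite{Rub} derived the bound $n^{\log^{1-o(1)}n}$ for general games and constant $\varepsilon$. From both, Golowich~\cite{Gol} derived $n^{(\log n/\varepsilon^2)^{1-o(1)}}$. A proof of the PCP conjecture has since been announced~\cite{OpenAI}. These bounds do not address sparsity.

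\subsection{Techniques}

\paragraph{The Cover.} Given a distribution $x$ on the rows, we greedily choose columns whose supports capture the most remaining mass. The rows captured at step $t$ are rounded to multiples of $t/M$. The greedy order keeps the variance of the error in every column below $1/M$. The possible outcomes are integer partitions with $s$ colors, and counting them gives the second term of~\eqref{eq:phi}.

\paragraph{The Lower Bound.} We first turn \EOL{} into a fixed-point problem of linear size. The map is a composition of a constant number of stages, each acting on blocks of $O(\log n)$ coordinates. We then simulate all the stages by \emph{zero-sum} games. Only the link that returns the output to the input contributes to $A+B$. When $s=1$, this link can carry codewords but not general real vectors, so we design a fixed-point problem for which that is enough.

Several ingredients are borrowed. Embedding paths in a Brouwer map is due to Hirsch, Papadimitriou and Vavasis~\cite{HPV}. Making \EOL{} local and encoding its vertices is due to Rubinstein~\cite{Rub}, and our local version uses Bennett's uncomputation~\cite{Bennett}. Computing on encoded data by multiplication and degree reduction comes from~\cite{BGW,Spielman,CC}. The idea of representing a shrunken cube by few sign vectors, and penalizing strategies that leave it, is Golowich's~\cite{Gol}. Lemma~\ref{lem:cube} is a variant of his construction without a logarithmic loss. The gadgets that equalize probabilities follow~\cite{Althofer,DGP}.

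\subsection{Organization}
Section~\ref{sect:notation} fixes notation. Section~\ref{sect:cover} constructs the cover, Section~\ref{sect:nash} gives the algorithm, and Section~\ref{sect:lb} proves the lower bound.

\section{Notation}\label{sect:notation}
Throughout, $n\ge2$, $\varepsilon\in(0,1]$, and $\log$ is to base two. The probability simplex in $\R^n$ is $\Delta^n$, the standard basis vectors are $e_i$, and the all-ones vector is $\one$. For real $x$ put $x_+=\max\{x,0\}$, $x_-=(-x)_+$ and $\clip(x)=\min\{x_+,1\}$. The norms $\|\cdot\|_p$ are the usual ones. For vectors of any dimension $d$ we also use the \emph{normalized} quantities
\[
\|z\|:=\|z\|_1/d,\qquad \langle z,z'\rangle:=z^Tz'/d .
\]

\section{Graded Version of Carath\'eodory's Theorem}\label{sect:cover}

We need one standard concentration bound.

\begin{theorem}[Bernstein's Inequality]\label{thm:bern}
Let $\xi_i$ be independent random variables of mean zero, with $|\xi_i|\le b$ and total variance at most $\sigma^2$. Then, for $\lambda>0$,
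$\Pr(|\sum_i\xi_i|>\lambda)\le2\exp\left(-\lambda^2/(2\sigma^2+2b\lambda/3)\right)$.
\end{theorem}

\begin{theorem}\label{thm:cover}
Let $C\in[-1,1]^{n\times n}$ have at most $s$ non-zero entries in each column. In time $n^{O(\Phi)}$ one can list a set $\cN\subset\R^n$ such that every $x\in\Delta^n$ has an $x'\in\cN$ with $\|C^T(x-x')\|_\infty\le\varepsilon$.
\end{theorem}

\begin{proof}
Let $S_j$ be the support of column $j$. Put $T=\lceil2/\varepsilon\rceil\le3/\varepsilon$ and $M=\lceil12\ln(8n)/\varepsilon^2\rceil$. A sequence $j_1,\dots,j_T\in[n]$ determines disjoint sets $R_t=S_{j_t}\setminus R_{<t}$, where $R_{<t}=R_1\cup\dots\cup R_{t-1}$. For each such sequence, $\cN$ contains all vectors $x'$ that vanish outside $\bigcup_tR_t$ and satisfy
\[
x'_i=\frac{t z_i}{M}\quad(i\in R_t),\qquad z_i\in\mathbb{Z}_{\ge0},\qquad \sum_t\sum_{i\in R_t}tz_i\le2M .
\]

\emph{Approximation:} Fix $x$ and write $x(S)=\sum_{i\in S}x_i$. Choose $j_t$ to maximize $x(S_{j}\setminus R_{<t})$, and let $\mu_t=x(R_t)$. The $\mu_t$ are non-increasing and their sum is at most one. So every $S_j$ has mass at most $\mu_T\le\varepsilon/2$ outside $\bigcup_tR_t$. Setting those coordinates to zero changes $C^Tx$ by at most $\varepsilon/2$ in each entry.

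For $i\in R_t$, round $x_i$ independently and without bias to one of the two adjacent multiples of $t/M$. The result $x'_i$ has $|x'_i-x_i|\le T/M$ and variance at most $tx_i/M$. For every column $j$, the greedy choice gives
\[
\sum_{i\in S_j}\mathrm{Var}(x'_i)\le\frac1M\sum_{t=1}^Tt\,x(S_j\cap R_t)\le\frac1M\sum_{t=1}^Tx(S_j\setminus R_{<t})\le\frac1M\sum_{t=1}^T\mu_t\le\frac1M .
\]
By Theorem~\ref{thm:bern}, the rounding error in column $j$ exceeds $\varepsilon/2$ with probability at most $2e^{-M\varepsilon^2/12}\le1/(4n)$. By Markov's inequality, $\|x'\|_1>2$ with probability at most $1/2$. Hence some outcome lies in $\cN$ and has the required accuracy.

\emph{Counting:} Fix one of the $n^T$ sequences. Since $|R_t|\le s$, for any $\theta\in(0,1)$ the number of vectors $z$ is at most $\theta^{-2M}\prod_{t\ge1}(1-\theta^t)^{-s}$. As in the classical estimate for integer partitions,
\[
\sum_{t\ge1}\ln\frac1{1-\theta^t}=\sum_{l\ge1}\frac1{l(\theta^{-l}-1)}\le\sum_{l\ge1}\frac1{l^2(\theta^{-1}-1)}\le\frac2{\theta^{-1}-1}.
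\]
Take $y=\sqrt{s/M}$ and $\theta=(1+y)^{-2}$. Because $2y/(2+y)\le\ln(1+y)$, the natural logarithm of the count is at most
\[
4M\ln(1+y)+\frac{2My}{2+y}\le5M\ln(1+y).
\]
Thus $|\cN|\le n^T(1+\sqrt{s/M})^{5M}=n^{O(\Phi)}$. Backtracking lists the vectors within the same bound.
\end{proof}

\section{Computing Approximate Nash Equilibrium}\label{sect:nash}

\begin{definition}[$\varepsilon$-Nash Equilibrium]
The \emph{regret} of a player is the most it can gain by changing its own strategy. A pair $x,y\in\Delta^n$ is an $\varepsilon$-Nash equilibrium of $(A,B)$ if both regrets, $\max_i(Ay)_i-x^TAy$ and $\max_j(B^Tx)_j-x^TBy$, are at most $\varepsilon$.
\end{definition}

\begin{theorem}\label{thm:nash}
Given an $s$-sparse game with $A,B\in[-1,1]^{n\times n}$, a deterministic algorithm finds an $\varepsilon$-Nash equilibrium in time $n^{O(\Phi(n,s,\varepsilon))}$, up to a factor polynomial in the bit length of the input.
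\end{theorem}

Let $C=A+B$. For $u\in\R^n$, consider the following linear program in $x,y\in\Delta^n$ and $\pi_1,\pi_2\in\R$.
\begin{align}
\max\quad&\pi_1+\pi_2\tag{LP($u$)}\\
\text{subject to}\quad&\|C^Tx-u\|_\infty\le\varepsilon/2,\qquad u^Ty\ge\pi_1+\pi_2-\varepsilon/2,\nonumber\\
&Ay\le\pi_1\one,\qquad B^Tx\le\pi_2\one.\nonumber
\end{align}
The algorithm applies Theorem~\ref{thm:cover} to $C/2$ with accuracy $\varepsilon/4$. It solves LP($C^Tx'$) for each $x'\in\cN$ and returns the feasible solution of largest value.

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
The running time follows from Theorem~\ref{thm:cover}.

\emph{Soundness:} A feasible solution has $x^TCy\ge u^Ty-\varepsilon/2\ge\pi_1+\pi_2-\varepsilon$. The two regrets are non-negative, and their sum is at most $\pi_1+\pi_2-x^TCy\le\varepsilon$.

\emph{Completeness:} Take an exact equilibrium $(x,y)$ with payoffs $\pi_1,\pi_2$. Some $u$ tried by the algorithm has $\|C^Tx-u\|_\infty\le\varepsilon/2$. Then $u^Ty\ge x^TCy-\varepsilon/2=\pi_1+\pi_2-\varepsilon/2$, so $(x,y,\pi_1,\pi_2)$ is feasible.
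\end{proof}

\begin{remark}
The proof also shows that the total payoff of the output is at least that of the best exact equilibrium, minus $\varepsilon$.
\end{remark}

\section{Lower Bound}\label{sect:lb}

An instance of \EOL{} consists of circuits $S,P:\{0,1\}^d\to\{0,1\}^d$ of fan-in two, with $P(0)=0\ne S(0)$. A solution is an $x$ with $P(S(x))\ne x$, or an $x\neq0$ with $S(P(x))\ne x$. The \emph{size} $L$ is the number of gates, inputs included.

\begin{theorem}\label{thm:lower}
For every integer $K\ge1$ there is a $c>0$ with the following property. Let $n\ge1/c$, $s\in[n]$ and $(\log n)^{-K}\le\varepsilon\le c$. Then \EOL{} of size at most $c\,\Phi(n,s,\varepsilon)\log n$ reduces, in deterministic time $n^{O(1)}$, to finding an $\varepsilon$-Nash equilibrium of an $s$-sparse $n\times n$ game with payoffs in $[-1,1]$.
\end{theorem}

\emph{ETH for PPAD}~\cite{BPR,Rub} asserts that every deterministic algorithm for \EOL{} takes worst-case time at least $2^{L/(\log L)^{O(1)}}$. By its \emph{linear form} we mean the stronger bound $2^{\Omega(L)}$. We read both as holding for all large $L$.

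\begin{corollary}\label{cor:lower}
Consider the parameter range of Theorem~\ref{thm:lower}, with $1/\varepsilon$ an integer. Under ETH for PPAD, a deterministic algorithm for $\varepsilon$-Nash equilibria of $s$-sparse games needs time $n^{\Phi/(\log\log n)^{O(1)}}$. Under the linear form it needs time $n^{\Omega(\Phi)}$. In the latter case, $s(n)$-sparse games have a PTAS if and only if $s(n)=O(\log n)$, and $1$-sparse games cannot be solved in time $f(\varepsilon)\,n^{o(1/\varepsilon)}$ for any function $f$.
\end{corollary}

\begin{proof}
Suppose an algorithm takes time $t(n,s,\varepsilon)\ge n$. Given an \EOL{} instance, run the reduction followed by the algorithm for all triples $(n,s,\varepsilon)$ in parallel. Give each triple a share $1/(2n^4)$ of the time, and stop at the first valid solution. For every triple, this solves all instances of size $\lfloor c\Phi\log n\rfloor$ in time $n^{O(1)}t\le t^{O(1)}$. Both bounds follow, since this size is $(\log n)^{O(1)}$. For the last sentence, note that $\Phi\ge1/\varepsilon$, and that for fixed $\varepsilon$ it is bounded exactly when $s=O(\log n)$.
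\end{proof}

The reduction passes through the following problem.

\begin{definition}[Network]
Let $N=kh$. A \emph{stage} is a map $[0,1]^N\to[0,1]^N$ whose inputs and outputs are each partitioned into $k$ blocks of size $h$, so that the $b$th output block is a function of the $b$th input block. A \emph{$\Lambda$-network} is a composition $G$ of at most $\Lambda$ stages. Its block functions must be $\Lambda$-Lipschitz in $\ell_1$, and computable on rational inputs in time $2^{\Lambda h}$ times a fixed polynomial in the input length. The partitions are arbitrary.
\end{definition}

\begin{definition}[Weak Fixed Point]
A \emph{frame} is a partition of $[N]$ into blocks $I_1,\dots,I_k$ of size $h$, together with non-empty codes $\cK_b\subseteq\{0,1\}^{I_b}$ of relative distance at least $1/16$. Block $b$ is \emph{good} for $z\in[0,1]^N$ if $G(z)_{I_b}\in\cK_b$. We call $z$ a \emph{weak $\delta$-fixed point} if
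\[
\frac1k\sum_{b\text{ good}}\|z_{I_b}-G(z)_{I_b}\|\le\delta .
\]
\end{definition}

\begin{proposition}\label{prop:net}
For every integer $K\geq1$ there are $\Lambda,\delta,c>0$ with the following property. Let $h$ be a power of two and $1/c\le k\le h^K$. From an \EOL{} instance of size at most $ckh$, one can construct a $\Lambda$-network with $k$ blocks of size $h$, and a frame, such that every weak $\delta$-fixed point yields a solution. The construction and the recovery take time $2^{O(h)}$.
\end{proposition}

\begin{proposition}\label{prop:game}
For all $\Lambda,\delta>0$ there are $c_0,c>0$ with the following property. Let $n\ge1/c$, $s\in[n]$, $n^{-c}\le\varepsilon\le c$ and $k\le c\Phi$. Let $h$ be the largest power of two not exceeding $c_0\log n$. Then finding a weak $\delta$-fixed point of a $\Lambda$-network with $k$ blocks of size $h$ reduces, in time $n^{O(1)}$, to finding an $\varepsilon$-Nash equilibrium of an $s$-sparse $n\times n$ game. If $s\ge\log n$, the point obtained even satisfies $\|z-G(z)\|\le\delta$.
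\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Lambda,\delta$ from Proposition~\ref{prop:net} with exponent $2K+2$. Take $h$, and the largest permitted $k$, from Proposition~\ref{prop:game}. Then $k=O(\log n/\varepsilon^2)$, so $k\le h^{2K+2}$ for large $n$. Since $\Phi\ge1/\varepsilon$, $k$ is large when $\varepsilon$ is small. Both propositions therefore apply, and $kh=\Omega(\Phi\log n)$.
\end{proof}

\subsection{From End-of-Line to Networks}

Here we prove Proposition~\ref{prop:net}. Implied constants may depend on $K$. Let $\F$ be the field with $64^2$ elements. We refer to coordinates over $\F$ as \emph{cells}. A map is \emph{local} if each output cell depends on $O(1)$ input cells.

\begin{lemma}\label{lem:local}
An instance of size $L$ yields a space $\cU=\F^{O(L)}$ and a directed bipartite graph on $V_0\sqcup V_1\subseteq\cU$ with the following properties.
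\begin{enumerate}
\item A vertex $u$ has at most one successor $u^+$ and at most one predecessor $u^-$, and these differ.
\item A known vertex $o\in V_0$ has a successor but no predecessor. Any other vertex that lacks a successor or a predecessor is called an \emph{end}, and it yields a solution.
\item Where they exist, $u^+$ and $u^-$ are given by local maps $\cU\to\cU$. The sets $V_i$, $\{u\in V_i:u^+\text{ exists}\}$ and $\{u\in V_i:u^-\text{ exists}\}$ are zero sets of local maps $\cU\to\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $P$ have $J$ non-input gates in total. The $+$transcript of $x$ lists their values, in topological order, in the computation of $P(S(x))$. The $-$transcript does the same for $S(P(x))$. The vertices are the triples $(x,\pm,j)$ with $0\le j\le J$. A vertex is written as $x$, the sign, the clock $1^j0^{J-j}$, and the first $j$ bits of the corresponding transcript, padded with zeros. The edges are
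\[
(x,-,J)\to\dots\to(x,-,0)\to(x,+,0)\to\dots\to(x,+,J),
\]
together with $(x,+,J)\to(S(x),-,J)$ whenever $P(S(x))=x$. Each edge either changes $j$ by one or changes the sign, so the graph is bipartite. The vertex $(y,-,J)$ has a predecessor exactly when $S(P(y))=y$. This gives the first two properties, with $o=(0,-,J)$.

Along an edge within a chain, at most one gate value is computed or erased. Along an edge between chains, the two halves of the transcript are exchanged and the new $x$ is copied from existing cells. In either direction, a cell can tell which rule applies to it from the sign and $O(1)$ clock bits. Finally, each of the listed sets is defined by $O(L)$ conditions on $O(1)$ cells. These say that the cells are Boolean, the padding is zero, the clock is monotone and stops at a position of the right parity, and each transcript bit is correct. For the existence of a neighbor at $j=J$, we add that each final output bit equals the corresponding bit of $x$.
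\end{proof}

Next we define a continuous map on pairs of weighted elements of $\cU$. For $u,v\in\cU$ and $\alpha,\beta\in[0,1]$, put
\[
\mu=\max\{\alpha,\beta\},\qquad\varphi=8\mu-6,\qquad\nu=(3/4-\alpha-2\beta)_+ .
\]
Let $\chi=1$ if $u\in V_0$ and $v\in V_1$ are adjacent, and $\chi=0$ otherwise. Define $X,Y\in\R^{\cU}$ by
\begin{align*}
X&=2\alpha\big(\chi\mu+(1-\chi)(\alpha-\beta)_+\big)e_u+\beta\varphi_+e_{v^+}+\beta\varphi_-e_{v^-}+\nu e_o,\\
Y&=2\beta\big(\chi\mu+(1-\chi)(\beta-\alpha)_+\big)e_v+\alpha\varphi_+e_{u^+}+\alpha\varphi_-e_{u^-}.
\end{align*}
The terms with $e_u,e_{u^\pm}$ are dropped if $u\notin V_0$, and those with $e_v,e_{v^\pm}$ are dropped if $v\notin V_1$. Terms for missing neighbors are dropped too. Let $\Pi(X)_w=\clip(2X_w-\|X\|_1)$. The vector $\Pi(X)$ has at most one non-zero entry.

\begin{lemma}\label{lem:cone}
There is an absolute constant $\theta>0$ such that, if neither $u$ nor $v$ is an end, then
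$\|\Pi(X)-\alpha e_u\|_1+\|\Pi(Y)-\beta e_v\|_1>10\theta$.
\end{lemma}

\begin{proof}
For fixed $u,v$, the left side is a continuous function of $(\alpha,\beta)\in[0,1]^2$. This function is determined by $\chi$, by which terms are dropped, and by the equalities among $u,v,u^\pm,v^\pm,o$. So only finitely many functions occur, and by compactness it suffices to show that none of them vanishes. Suppose that $\Pi(X)=\alpha e_u$ and $\Pi(Y)=\beta e_v$. As $X$ is supported on $V_0$, $\alpha>0$ forces $u\in V_0$. Likewise $\beta>0$ forces $v\in V_1$.

\emph{Case $\alpha=0$.} Then $\beta=\clip(2\beta^2)$, so $\beta\in\{0,1/2,1\}$. If $\beta=0$, then $X=\frac34e_o$. Otherwise $X=2\beta e_{v^+}$ or $X=2\beta e_{v^-}$. In each case $\Pi(X)\ne0$.

\emph{Case $\alpha>0=\beta$.} Since $\Pi(Y)=0$, either $\alpha=3/4$, or $u=o$ and $\alpha<3/4$. In both situations $\Pi(X)_u=\clip(2\alpha^2+3/4-\alpha)>\alpha$.

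\emph{Case $\alpha,\beta>0$ and $\chi=0$.} Now $\beta\le Y_v=2\beta(\beta-\alpha)_+$, so $\beta\ge\alpha+1/2$. This gives $\nu=0$ and $X_u=0$, contradicting $\alpha>0$.

\emph{Case $\alpha,\beta>0$ and $\chi=1$.} Suppose first that $u=o$ and $\varphi<0$. Then $\beta=\clip(2\mu\beta)$ gives $\mu=1/2$, and hence $\Pi(X)_u=\clip(\alpha+2\beta+\nu)>\alpha$. In all other situations, let $\sigma=1$ if $v=u^+$ and $\sigma=-1$ if $v=u^-$. Since $\varphi\ge0$ implies $\nu=0$, we have
\[
\alpha=\clip(2\mu\alpha-\sigma\varphi\beta-\nu),\qquad\beta=\clip(2\mu\beta+\sigma\varphi\alpha).
\]
If $\mu=1$, then $\varphi=2$ and $\nu=0$. For $\sigma=1$ this gives $\beta=1$ and then $\alpha=0$, and $\sigma=-1$ is symmetric. If $\mu<1$, the clipping is inactive, and the equations rearrange to
\[
(2\mu-1)(\alpha^2+\beta^2)=\nu\alpha,\qquad-\sigma\varphi(\alpha^2+\beta^2)=\nu\beta .
\]
For $\nu=0$ they require both $\mu=1/2$ and $\mu=3/4$. For $\nu>0$ the first gives $\mu>1/2$. But then $\nu\le3/4-\mu=|\varphi|/8$, so the second gives $\mu^2\le\beta/8\le\mu/8$, a contradiction.
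\end{proof}

To evaluate this map by a network, we use two known facts about codes.

\begin{lemma}[Multiplicative Codes, cf.~\cite{CC}]\label{lem:ag}
For all large $\ell$ there are a set $H$ of size $r=\Theta(\ell)$ and linear spaces $\cC\subseteq\cC'$ of functions $H\sqcup[\ell]\to\F$ such that:
(i) restriction to $H$ is a bijection $\cC\to\F^H$;
(ii) $\cC'$ contains the constants and all products of at most three members of $\cC$;
(iii) a non-zero member of $\cC'$ is non-zero on at least half of $[\ell]$.
\end{lemma}

\begin{proof}
Garcia and Stichtenoth~\cite{GS} give curves over $\F$ with genera $g_i\to\infty$, bounded ratios $g_{i+1}/g_i$, and at least $63g_i$ rational points. Take the largest genus $g$ with $36g\le\ell$. Reserve one point $P_\infty$, and let $H$ consist of $g$ others. Fill $[\ell]$ with $36g$ further points, repeated as evenly as possible. Let $\cC'$ consist of the evaluations of the Riemann--Roch space $\mathcal L(9gP_\infty)$, whose non-zero members have at most $9g$ zeros. By the Riemann--Roch theorem, $\mathcal L(3gP_\infty)$ maps onto $\F^H$. Take $\cC$ from a subspace on which this map is bijective.
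\end{proof}

\begin{theorem}[Viderman~\cite{Vid}]\label{thm:vid}
For each $j\ge3$ there is a $c_j>0$ with the following property. Let $\mathcal D$ be a linear code of relative distance at least $1/2$ over any finite field, and let $Z$ be a $j$-dimensional array at relative distance $\Delta$ from $\mathcal D^{\otimes j}$. Then the axis-parallel hyperplanes of $Z$ have average relative distance at least $c_j\Delta$ from $\mathcal D^{\otimes(j-1)}$.
\end{theorem}

\paragraph{The Encoding.} Let $m=2K+4$. Let $\ell$ be the largest power of two for which $k_0:=\ell^{m-2}\le k/R$, where $R$ is a large constant depending on $K$. Put $t'=h/\ell^2$ and $t=\lfloor t'/100\rfloor$. Since $t'\ge h^{1/(K+1)}$, the numbers $\ell,k_0,t$ are all large when $c$ is small. By the Gilbert--Varshamov bound there is an \emph{inner code} $\F^t\to\{0,1\}^{t'}$ of relative distance at least $1/4$. We find it greedily, and find $\cC,\cC'$ by exhaustive search, in time $2^{O(h)}$.

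A \emph{message} is an array $w:H^m\to\F^t$. It has $tr^m=\Theta(kh)$ cells, so for small $c$ we can regard $\cU$ as the set of messages supported on a small initial fraction of the cells. Each of the $t$ components of $w$ extends uniquely to a member of $\cC^{\otimes m}$. Call the extension $\hat w$. Let $E(w)$ be the restriction of $\hat w$ to $[\ell]^m$, with each symbol written in the inner code. The code $E$ has length $hk_0$ and relative distance at least $2^{-m-2}$. An axis-parallel two-dimensional plane occupies exactly $h$ coordinates.

A \emph{register} is a vector in $[0,1]^{hk_0}$. Scalars are stored as constant registers. A map between tuples of $O(1)$ registers is \emph{shallow} if it consists of $O(1)$ steps, each acting on disjoint groups of at most $h$ inputs and at most $h$ outputs by $O(1)$-Lipschitz functions computable in time $2^{O(h)}$. Coordinatewise Lipschitz operations are shallow, and shallow maps can be composed and run in parallel. Packing the groups greedily into blocks, and adding dummy coordinates, turns a shallow map into an $O(1)$-network with $O(k_0)$ blocks. For large $R$ we can pad it to exactly $k$ blocks.

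\begin{lemma}\label{lem:tools}
The following are computed by shallow maps.
\begin{enumerate}
\item[(a)] The scalar $\|z\|$.
\item[(b)] A scalar $\psi(z)$ and a register $\mathrm{Dec}(z)$. Here $\psi=1$ on codewords. If $\psi(z)>0$, then $\mathrm{Dec}(z)$ is the unique codeword within distance $32^{-m}$ of $z$.
\item[(c)] For each local $Q:\cU\to\cU$, a register that equals $E(Q(u))$ on input $E(w)$, where $u$ is the projection of $w$ to $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Average along the lines of each axis in turn.

(b) Let $e(z)$ be the average, over all axis-parallel two-dimensional planes, of the distance from $z$ on that plane to the nearest encoded word of $\cC^{\otimes2}$. By (a), $e$ is shallow. Round each symbol of $z$ to a nearest inner codeword. This moves $z$ by at most $e(z)$. The planes of the resulting array over $\F^t$ have average distance at most $8e(z)$ from $\cC^{\otimes2}$. Identify $\F^t$ with an extension field of $\F$, and apply Theorem~\ref{thm:vid} for $j=m,\dots,3$. It follows that $z$ is within $O(e(z))$ of some $E(w)$. Put $\psi=\clip(1-R'e)$, with a constant $R'$ so large that $\psi(z)>0$ implies $\|z-E(w)\|<32^{-m}$.

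On a line, the encoded words of $\cC$, or of $\cC'$, form a binary code of relative distance at least $1/8$. \emph{Any} function $f$ from this code to $[0,1]^{t'\ell}$ has the $O(1)$-Lipschitz extension
\begin{equation}\label{eq:ext}
z\mapsto\sum_{y}\clip(2-32\|z-y\|)\,f(y),
\end{equation}
where $y$ ranges over the codewords. At most one term is non-zero, and the value is $f(y)$ within distance $1/32$ of $y$. Define $\mathrm{Dec}$ by applying~\eqref{eq:ext}, with $f$ the identity, along axes $1,\dots,m$ in turn. Consider the subarrays spanned by the first $j$ axes. By induction and Markov's inequality, after pass $j$ less than a $32^{j-m}$ fraction of them differ from $E(w)$. For $j=m$ this means that $\mathrm{Dec}(z)=E(w)$.

(c) A \emph{line step} chooses an axis, say the last. For each $y\in H^{m-1}$, it applies a polynomial map $Q_y$ of degree at most two to the $rt$ cells of $w(y,\cdot)$. We first perform a line step on $E(w)$. Let $\lambda_y\in\cC^{\otimes(m-1)}$ extend the indicator of $y$. For $x\in(H\sqcup[\ell])^{m-1}$, define
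\[
W(x,\cdot)|_H=\sum_y\lambda_y(x)\,Q_y\big(\hat w(x,\cdot)|_H\big),
\]
and extend along the last axis by $\cC$. On $H^m$, the array $W$ is the desired message. By Lemma~\ref{lem:ag}(ii), it belongs to $\cC'$ along each of the first $m-1$ axes. For $x\in[\ell]^{m-1}$, the line $x$ of $E(w)$ determines $W(x,\cdot)$, so one pass of~\eqref{eq:ext} computes $W$ on $[\ell]^m$. Along each of the other axes, one more pass replaces a word of $\cC'$ by the word of $\cC$ with the same values on $H$. The result encodes the new message.

It remains to write $Q$ as $O(1)$ line steps. By K\H{o}nig's edge-coloring theorem, a permutation of a product set is a composition of three permutations that change only the first, only the second, and only the first coordinate~\cite{Benes}. By recursion, any permutation of the cells takes $2m-1$ line steps. To evaluate $Q$, copy each input cell to its users through a tree of arity $\lfloor rt/2\rfloor$ and depth $2m$. Then evaluate each output by an arithmetic circuit of constant size. This takes $O(1)$ rounds. Each round applies quadratic maps to disjoint groups of at most $rt/2$ cells, with $O(L)$ cells in total. For small $c$ the groups can be packed into parallel lines, and a permutation moves them there. Finally, move the outputs into place and set all other cells to zero.
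\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
\emph{The network:} The input consists of four registers $(z^1,y^1,z^2,y^2)$. Put $\alpha=\psi(z^1)\|y^1\|$ and $\beta=\psi(z^2)\|y^2\|$. If $\alpha>0$, let $u$ be the projection to $\cU$ of the message in $\mathrm{Dec}(z^1)$. Otherwise let $u=o$. Define $v$ from $z^2$ in the same way.

The shallow scalar $\eq(z,z')=\clip(1-2^{m+2}\|z-z'\|)$ tests equality of codewords. So by Lemmas~\ref{lem:local} and~\ref{lem:tools} we can compute the encodings of $u,v,u^\pm,v^\pm,o$, the flag $\chi$, and the flags that say which terms are dropped. From these we get all coefficients of $X$ and $Y$. If $\alpha=0$, the registers and flags derived from $z^1$ may be meaningless, but the coefficients are still correct. Indeed, the terms with $e_u,e_{u^\pm}$ carry a factor $\alpha$, and $\chi$ is irrelevant because $\mu=(\beta-\alpha)_+$. The same holds if $\beta=0$.

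Write $X=\sum_{i=1}^4W_ie_{w_i}$, and let $E_i$ be the register computed for $w_i$. Thus $E_i=E(w_i)$ whenever $W_i>0$. Put
\[
W=\sum_iW_i,\qquad a_i=\sum_j\eq(E_i,E_j)W_j,\qquad\lambda_i=W_i\,(2-W/a_i)_+,
\]
with $\lambda_i=0$ if $a_i=0$. On the region $0\le W_i\le a_i\le W$, the partial derivatives of $\lambda_i$ are bounded by $2$, so $\lambda_i$ is Lipschitz. The sum of the $\lambda_i$ with $w_i=w$ is $(2X_w-W)_+$. Hence $\Pi(X)=\alpha'e_{u'}$, where $\alpha'=\clip(\sum_i\lambda_i)$ and $w_i=u'$ for all $i$ with $\lambda_i>0$.

Take a rational $\theta$ from Lemma~\ref{lem:cone}. In place of $z^1$, the network outputs
\[
\frac{\sum_i\lambda_iE_i}{\max\{\theta,\sum_i\lambda_i\}},
\]
which equals $E(u')$ if $\alpha'\ge\theta$. Divide each register into the $k_0$ planes spanned by the last two axes. In place of $y^1$, the network outputs the register whose $b$th plane has the constant value $\clip((\alpha'-b/k_0)/\theta)$. The other two outputs are obtained from $Y$ in the same way. This map is shallow.

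The frame consists of these planes and the dummy blocks. On $z^1$ and $z^2$, the code $\cK_b$ is the encoded $\cC^{\otimes2}$, of relative distance at least $1/16$. Elsewhere $\cK_b=\{0,\one\}$.

\emph{Recovering a solution:} Consider a weak $\delta$-fixed point, and recall that $k=O(k_0)$. The output for $y^1$ has mean within $\theta+1/k_0$ of $\alpha'$, and all but $\theta k_0+1$ of its planes are good. For small $\delta$ and large $k_0$, it follows that $\|y^1\|$ is within $3\theta$ of $\alpha'$.

If $\alpha'<\theta$, then $\alpha\le4\theta$. If $\alpha'\ge\theta$, then every plane of $z^1$ is good, so $\|z^1-E(u')\|=O(\delta)$. For small $\delta$ this gives $\psi(z^1)\ge1-\theta$ and $\mathrm{Dec}(z^1)=E(u')$. Thus $|\alpha-\alpha'|\le4\theta$, and $u=u'$ unless $\alpha=0$. In both cases $\|\Pi(X)-\alpha e_u\|_1\le5\theta$. The same bound holds for $Y$. By Lemma~\ref{lem:cone}, $u$ or $v$ is an end.
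\end{proof}

\subsection{From Networks to Sparse Games}

We now prove Proposition~\ref{prop:game}. It is convenient to work with a constant number of \emph{agents}, each on the row side or the column side. Every two agents on opposite sides play a bimatrix game. An agent uses the same strategy in all its games and collects the sum of its payoffs.

\begin{lemma}\label{lem:agents}
Suppose there are $p$ row agents and $q$ column agents, with $p,q=O(1)$ and pairwise payoffs in $[-1,1]$. There is a bimatrix game with payoffs in $[-1,1]$ whose $\varepsilon$-Nash equilibria yield profiles in which every agent has regret $O(\varepsilon)$. Its rows are the disjoint union of the row agents' strategy sets. Its columns are the product of $[p]^2$ and the column agents' strategy sets. If one pairwise game is $s$-sparse and all others are zero-sum, then the bimatrix game is $s$-sparse.
\end{lemma}

\begin{proof}
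Let the row belong to agent $i$, and let the column contain $(i',i'')\in[p]^2$. Each player receives its side's total payoff in the $q$ games of agent $i$, divided by $4pq$. In addition, the row player pays $\xi/2$ to the column player, where $\xi=1_{i=i'}-1_{i=i''}$. The claim about sparsity is immediate.

In an $\varepsilon$-Nash equilibrium, let $\mu_i$ be the probability of agent $i$'s rows, and let $\Delta=\max_i\mu_i-\min_i\mu_i$. The column player can change $(i',i'')$ alone, so $\E\xi\ge\Delta-2\varepsilon$. The row player can equalize the $\mu_i$. This makes $\E\xi=0$ and costs at most $\Delta/4$ otherwise. Hence $(\Delta-2\varepsilon)/2-\Delta/4\le\varepsilon$, that is, $\Delta\le8\varepsilon$. Give the row agents their conditional distributions and the column agents their marginals. A deviation worth $g$ to an agent is then worth at least $g/(4p^2q)-O(\varepsilon)$ to its player.
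\end{proof}

\begin{lemma}\label{lem:cube}
There is an explicit set of $O(D^22^h)$ vectors in $\{\pm1\}^{hD}$ whose convex hull contains $\frac1{2\sqrt D}[-1,1]^{hD}$.
\end{lemma}

\begin{proof}
Take a $4$-wise independent family of $O(D^2)$ vectors $f\in\{\pm1\}^D$~\cite{ABI}, and use all $(\xi_1f,\dots,\xi_hf)$ with $\xi\in\{\pm1\}^h$. For $y\in\R^D$ we have $\E(f^Ty)^2=\|y\|_2^2$ and $\E(f^Ty)^4\le3\|y\|_2^4$. H\"older's inequality gives $\E|f^Ty|\ge\|y\|_2/\sqrt3\ge\|y\|_1/(2\sqrt D)$. So the support function of the set at $(y_1,\dots,y_h)$, which is $\max_f\sum_i|f^Ty_i|$, is at least that of the cube.
\end{proof}

\paragraph{Tests.} Fix positive integers $a,D,\kappa$ such that $a$ divides $h$, $D$ is a square, and $k\le\kappa aD$. Put
\[
\rho=\frac1{2\kappa\sqrt D}.
\]
Given a partition of $[N]$ into \emph{parts} of size $a$, call a vector \emph{admissible} if it is a convex combination of vectors $(N/a)w$, each with $w\in[0,1]^N$ supported on one part.

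A test compares two row agents, the \emph{owner} and the \emph{source}. Their pure strategies carry vectors $p$ and $q$, admissible for one partition each. We use the same letters for the expected vectors. View the $N$ coordinates as the edges of an $a$-regular bipartite multigraph on the parts of the two partitions. By K\H{o}nig's theorem it splits into $a$ perfect matchings. Split each matching into $\kappa$ \emph{pieces} of size at most $hD$.

The test adds a column agent, the \emph{tester}, and a row agent, the \emph{guard}. The tester picks a piece and a vector $f\in\{0,\pm1\}^N$ supported on it, obtained by restricting a vector from Lemma~\ref{lem:cube}. The guard picks a vector $\xi\in\{0,\pm1\}^N$ supported on one part of either partition. In a test of \emph{weight} $\omega$:
\begin{itemize}
\item the owner pays the tester $\omega a\langle f,p\rangle$;
\item the tester pays the source $\omega a\langle f,q\rangle$;
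\item the tester pays the guard $3\omega(\xi^Tf-\rho\|\xi\|_1/a)$.
\end{itemize}
A piece meets each part at most once, so all payments are at most $6\omega$ in absolute value. In a \emph{one-way} test, the tester makes the second payment but the source does not receive it.

\begin{lemma}\label{lem:test}
Suppose that the tester and the guard have regret at most $\zeta\le\omega\rho/2$. Then, whatever the owner and the source play, the first two payments have expectation at most $2\omega\rho$ in absolute value. If the owner deviates from $p$ to $p'$, its expected payment falls by at least $\omega\rho(\|p-q\|-\|p'-q\|)-6\zeta$.
\end{lemma}

\begin{proof}
Write $\E f=\rho v/a$. By choosing one of the $a\kappa$ pieces uniformly and using Lemma~\ref{lem:cube}, the tester can realize any $v\in[-1,1]^N$. For its actual $v$, let $v^\circ$ be the truncation to $[-1,1]^N$, and let $e$ be the largest average of $|v_i-v^\circ_i|$ over a part. Then $|\langle v-v^\circ,y\rangle|\le e$ for every admissible $y$.

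The guard's best response is worth $3\omega\rho e$, so the tester's payoff is at most
\[
\omega\rho\big(\langle v^\circ,p-q\rangle+2e\big)-3\omega\rho e+\zeta .
\]
By switching to $v=\mathrm{sign}(p-q)$, the tester would get at least $\omega\rho\|p-q\|$. Therefore
\[
\big(\|p-q\|-\langle v^\circ,p-q\rangle\big)+e\le\frac{2\zeta}{\omega\rho}\le1,
\]
and both summands are non-negative. The first claim follows from $|\langle v,y\rangle|\le1+e$. The second follows from
$\langle v,p-p'\rangle\ge\langle v^\circ,p-q\rangle-\|p'-q\|-2e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Add an identity stage at each end of the network, so that $G=G_T\circ\dots\circ G_1$ with $T\le\Lambda+2$. Both new stages use the blocks of the frame, with one exception: if $s\ge\log n$, then $G_T$ uses blocks of size $a$.

Let $\eta$ be the reciprocal of a large integer, chosen in terms of $\Lambda$ and $\delta$. Let $\Gamma=\{0,\eta,2\eta,\dots,1\}$ and $g=|\Gamma|$. There will be $O(T)$ agents. By Lemma~\ref{lem:agents}, there is a constant $c_1\in(0,1)$ such that $\varepsilon\le c_1\rho$ makes every regret at most
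\[
\zeta:=\eta^{2T+4}\rho .
\]
After $\eta$ and $c_1$ we choose $c_0\le1/g$, and then $c$, sufficiently small.

\emph{Parameters:} Put $U=c_1/(2\varepsilon)$. We need $\kappa\sqrt D\le U$ and $k\le\kappa aD$. If $s<\log n$, then $\Phi\le3/\varepsilon$, and we take $a=D=1$ and $\kappa=k$. If $s\ge\log n$, we take
\[
\sqrt D=\Big\lfloor\min\Big\{U,\sqrt{s/(gh)}\Big\}\Big\rfloor,\qquad\kappa=\lfloor U/\sqrt D\rfloor,
\]
and let $a$ be the largest power of two with $a\le h$ and $hDg^a\le s$. Then $\kappa aD=\Omega(a\sqrt D/\varepsilon)$. For $s\le\varepsilon^{-2}\log n$ we have $D=\Omega(s/\log n)$. For larger $s$ we have $D=\Theta(\varepsilon^{-2})$ and $a=\Omega(\log(1+\varepsilon^2s/\log n))$. Either way $\kappa aD=\Omega(\Phi)$, which is at least $k$ for small $c$.

\emph{The agents:} For each $\tau\in[T]$ there is a row agent, called layer $\tau$. It picks one of the $k_\tau$ input blocks of $G_\tau$, say $b$, and a vector $w$ on that block with entries in $\Gamma$. This strategy carries three vectors in $\R^N$. The vectors $\mathrm{mass}_\tau$ and $\mathrm{in}_\tau$ equal $k_\tau\one$ and $k_\tau w$ on the input block. The vector $\mathrm{out}_\tau$ equals $k_\tau$ times the image of $w$ on the output block. All three vanish elsewhere. Each is admissible for any refinement of the relevant blocks into parts of size $a$.
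\begin{itemize}
\item Layer $\tau$ owns a \emph{mass test} of weight $\eta^{2\tau}$, with $p=\mathrm{mass}_\tau$. It is also the source, with the constant vector $q=\one$.
\item For $\tau\ge2$, layer $\tau$ owns an \emph{input test} of weight $3\eta^{2\tau+1}$, with $p=\mathrm{in}_\tau$ and $q=\mathrm{out}_{\tau-1}$. It also pays $\eta^{2\tau+1}\rho\langle w,w\rangle$ to the tester of this test.
\end{itemize}
So far all games are zero-sum. We close the loop in one of two ways.
\begin{itemize}
\item If $s\ge\log n$, then layer $1$ also owns an input test, with the weight and extra payment above for $\tau=1$. This test has $q=\mathrm{out}_T$ and is one-way. Only the game between its tester and layer $T$ fails to be zero-sum. A vector $f$ meets at most $hD$ blocks of layer $T$, and each block has $g^a$ strategies. So this game is $s$-sparse.
\item If $s<\log n$, we add a column agent, the \emph{relay}, which picks a pair $(b,w)$ with $w\in\cK_b$. A new guard on the row side picks a block, and receives $1$ from the relay if that block is $b$. The \emph{label} of a strategy $(b,w)$ of layer $T$ is obtained by replacing $w$ with a fixed nearest word of $\cK_b$. Layer $T$ pays the relay $\eta^{2T+3}$ if the relay plays its label. Finally, layer $1$ receives $\eta^3$, at no cost to anyone, if it plays the same pair as the relay. Only this last game fails to be zero-sum, and it is $1$-sparse.
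\end{itemize}
For small $\eta$, all pairwise payoffs lie in $[-1,1]$. Every agent has $(\log n/\varepsilon)^{O(1)}2^{O(h)}$ strategies. So for small $c_0$ and $c$, the game of Lemma~\ref{lem:agents} has at most $n$ rows and columns, and it is built in time $n^{O(1)}$. We pad it to $n\times n$ by repeating a column and a row of a guard, which preserves sparsity.

Fix a profile in which all regrets are at most $\zeta$. From here on, implied constants depend only on $\Lambda$, and $o(1)$ tends to zero with $\eta$, uniformly for fixed $\Lambda$.

\emph{Blocks are nearly uniform:} If the relay is present, let $\mu$ be its largest block probability. By equalizing its block probabilities, it saves at least $\mu-1/k-\zeta$ against its guard. It loses at most $\eta^{2T+3}(\mu-1/k)$ against layer $T$. Hence $\mu\le1/k+4\zeta=(1+o(1))/k$. Note that $\rho=1/(2k)$ in this case.

Together with Lemma~\ref{lem:test}, this gives two bounds that hold for every strategy of layer $\tau$. Its expected payoff outside the mass test is $O(\eta^{2\tau+1}\rho)$ in absolute value. The portion that comes from its output or label is $O(\eta^{2\tau+3}\rho)$. The layer can deviate to uniform block probabilities, so Lemma~\ref{lem:test} gives
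\[
\|\mathrm{mass}_\tau-\one\|=O(\eta).
\]

Let $\E_\tau$ denote expectation over a uniform block $b$ and a vector $w$ drawn from the layer's strategy conditioned on $b$. If $b$ has probability zero, take any $w$. Let $p_\tau,q_\tau\in[0,1]^N$ be the means of $\mathrm{in}_\tau,\mathrm{out}_\tau$ under $\E_\tau$. They are within $O(\eta)$ of the actual means. The reduction outputs $z:=p_1=q_1$.

\emph{The layers compute $G$:} Consider a layer $\tau$ that owns an input test. Put $q=q_{\tau-1}$, or $q=q_T$ if $\tau=1$, and write $q^b$ for the restriction of $q$ to input block $b$. The layer can keep its block probabilities and play $q^b$, rounded to $\Gamma$, in each block. This does not affect the mass test, and it brings $\mathrm{in}_\tau$ within $O(\eta)$ of the source's vector. Apply Lemma~\ref{lem:test} and divide by $\eta^{2\tau+1}\rho$ to get
\[
3\|p_\tau-q\|+\E_\tau\langle w,w\rangle\le\langle q,q\rangle+O(\eta).
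\]
Since $|\langle q,p_\tau-q\rangle|\le\|p_\tau-q\|$, it follows that
\[
\E_\tau\langle w-q^b,w-q^b\rangle=\E_\tau\langle w,w\rangle-\langle q,q\rangle-2\langle q,p_\tau-q\rangle=O(\eta).
\]
So $\E_\tau\|w-q^b\|=o(1)$. The block functions are Lipschitz, and hence $\|q_\tau-G_\tau(q)\|=o(1)$. Induction over $\tau=2,\dots,T$ yields
\begin{equation}\label{eq:last}
\|q_T-G(z)\|=o(1),\qquad\E_T\|w-G(z)^b\|=o(1).
\end{equation}
If $s\ge\log n$, the case $\tau=1$ also gives $\|z-q_T\|=o(1)$. Then $\|z-G(z)\|\le\delta$ for small $\eta$, as required.

\emph{The relay carries codewords:} Let $s<\log n$. For each good block $b$, put $w_b=G(z)_{I_b}$. Call a distribution on pairs $(b,w)$ \emph{faithful} if $b$ is within $o(1)$ of uniform in total variation, and the event that $b$ is good and $w\ne w_b$ has probability $o(1)$. A wrong label on a good block requires $\|w-w_b\|\ge1/32$. So by~\eqref{eq:last}, the label of layer $T$ is faithful.

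If $x$ is faithful, then all but $o(1)\cdot k$ good blocks satisfy
\[
x(b,w_b)-x(b,w)\ge\frac1{2k}=\rho\qquad\text{for all }w\ne w_b .
\]
Apply this to the label. On these blocks, let the relay move all its probability to $w_b$, keeping its block probabilities. It gains at least $\eta^{2T+3}\rho$ times the probability moved, so that probability is at most $\eta$. The other good blocks have total probability $o(1)$. Hence the relay is faithful.

Now apply the same deviation to layer $1$, with $x$ the strategy of the relay. The layer gains at least $\eta^3\rho$ times the probability moved, and it loses $O(\eta^5\rho)$ through its output. Hence layer $1$ is faithful as well. This gives $\frac1k\sum_{b\text{ good}}\|z_{I_b}-w_b\|=o(1)$, which is at most $\delta$ for small $\eta$.
\end{proof}

\subsection{Smaller Values of $\varepsilon$}\label{sect:small}

Only Proposition~\ref{prop:net} requires $\varepsilon\ge1/\mathrm{polylog}\,n$. For smaller $\varepsilon$ we can start from a gap problem. Consider polymatrix games of degree at most three, with two actions per player and payoffs in $[0,1]$ on each edge. A \emph{$\gamma$-weak equilibrium} is a profile in which all but a $\gamma$ fraction of the players have regret at most $\gamma$.

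\begin{theorem}
For every $\gamma>0$ there is a $c>0$ with the following property. Let $n\ge1/c$, $\log n\le s\le n$ and $n^{-c}\le\varepsilon\le c$. Then finding a $\gamma$-weak equilibrium with $L=\lfloor c\Phi\log n\rfloor$ players reduces, in time $n^{O(1)}$, to finding an $\varepsilon$-Nash equilibrium of an $s$-sparse $n\times n$ game.
\end{theorem}

\begin{proof}
Let $z_i$ be the probability of player $i$'s first action, and let $d_i(z)\in[-3,3]$ be the payoff advantage of that action. Put $G(z)_i=\clip(z_i+d_i(z))$. Player $i$ has regret at most $3|z_i-G(z)_i|$. One stage makes four copies of each coordinate, and a second evaluates $G$. With dummy coordinates, $G$ is thus a $\Lambda$-network on $O(L)$ coordinates, with absolute constants. Apply Proposition~\ref{prop:game} with any frame and with $\delta$ a small multiple of $\gamma^2$, and use Markov's inequality.
\end{proof}

Together, ETH and the PCP conjecture for PPAD imply that, for some $\gamma>0$, this problem needs time $2^{L/(\log L)^{O(1)}}$~\cite{BPR,Gol}. Under these hypotheses, the argument of Corollary~\ref{cor:lower} shows that the exponent $\Phi$ is optimal in this range up to a power of $\log(\Phi\log n)$.

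\end{document}
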